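# A short proof of the Molahajloo–Pfander theorem on pseudo-differential operators between modulation spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Molahajloo and Pfander determined all exponents for which their four-index modulation norm of a Kohn–Nirenberg symbol controls the operator norm from $M^{p_1,q_1}$ to $M^{p_2,q_2}$. We give a short proof of the full theorem, including all endpoints. Sufficiency reduces to one application of the arithmetic–geometric mean inequality. All six necessary conditions are read off from one exact formula for a rank-one operator built from two Gaussians.

## 1. The theorem

The pairing $\langle\cdot,\cdot\rangle$ is antilinear in its second argument, $\hat f(\xi)=\int f(x)e^{-2\pi i x\cdot\xi}dx$, and $p'$ is the exponent conjugate to $p$. A mixed norm $\|F\|_{p,q,\dots}$ is the $L^p$ norm in the first variable, followed by the $L^q$ norm in the second, and so on. Each variable ranges over $\mathbb R^d$.

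For $z=(x,\xi)\in\mathbb R^{2n}$, a nonzero window $h\in\mathcal S(\mathbb R^n)$, and $f\in\mathcal S'(\mathbb R^n)$, put
$$\pi_zh(y)=e^{2\pi i\xi\cdot y}h(y-x),\qquad V_hf(z)=\langle f,\pi_zh\rangle .$$
Fix windows $\varphi$ on $\mathbb R^d$ and $\Phi$ on $\mathbb R^{2d}$. The spaces $M^{p,q}\subset\mathcal S'(\mathbb R^d)$ and $\widetilde M^{p_3,p_4,q_3,q_4}\subset\mathcal S'(\mathbb R^{2d})$ are defined by the norms
$$\|f\|_{M^{p,q}}=\|V_\varphi f\|_{p,q},\qquad \|\sigma\|_{\widetilde M^{p_3,p_4,q_3,q_4}}=\|\widetilde V_\Phi\sigma\|_{p_3,p_4,q_3,q_4},$$
where $\widetilde V_\Phi\sigma(x,t,\xi,\nu)=V_\Phi\sigma\big((x,\xi),(\nu,-t)\big)$. Different windows give equivalent norms, as we recall in Section 2.

The operator $T_\sigma f(x)=\int\sigma(x,\xi)\hat f(\xi)e^{2\pi ix\cdot\xi}d\xi$ maps $\mathcal S$ to $\mathcal S'$. Its precise definition is
$$\langle T_\sigma f,g\rangle=\langle\sigma,R(g,f)\rangle,\qquad R(g,f)(y,\eta)=g(y)\,\overline{\hat f(\eta)}\,e^{-2\pi iy\cdot\eta}.$$

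**Theorem** (Molahajloo–Pfander [9, Theorem 3]). *Let $p_j,q_j\in[1,\infty]$ for $j=1,\dots,4$. The following are equivalent.*

*(i) There is a constant $C$ such that, for every $\sigma\in\widetilde M^{p_3,p_4,q_3,q_4}$, the operator $T_\sigma$ extends to $M^{p_1,q_1}$ with*
$$\|T_\sigma\|_{M^{p_1,q_1}\to M^{p_2,q_2}}\le C\,\|\sigma\|_{\widetilde M^{p_3,p_4,q_3,q_4}}.$$

*(ii) The exponents satisfy*
$$\frac1{p_1'}+\frac1{p_2}\le\frac1{p_3}+\frac1{p_4},\qquad p_4\le\min\{p_1',p_2\},\tag{P}$$
$$\frac1{q_1'}+\frac1{q_2}\le\frac1{q_3}+\frac1{q_4},\qquad q_4\le\min\{q_1',q_2\}.\tag{Q}$$

### Previous proofs

The only proof of the full statement that I know is the original one [9]. For sufficiency, it computes the short-time Fourier transform of $R(g,f)$ in two lemmas, estimates it by Young's inequality, invokes duality for the spaces $\widetilde M$, and changes exponents twice. This method was extended to multilinear operators in [8].

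For necessity, [9] uses six separate tests, one for each inequality. They rest on six auxiliary results: local descriptions of $M^{p,q}$ and of $\widetilde M$, norm asymptotics for Gaussians and for compactly supported chirps, and two formulas for the symbol norms of product-convolution operators.

For the classical two-index symbol spaces $M^{p,q}(\mathbb R^{2d})$, the analogous sharp theorem has several proofs.

- Cordero, Tabacco and Wahlberg [3] obtain sufficiency from Gabor matrices and complex interpolation.
- Cordero and Nicola [2] prove the dual estimate for Wigner distributions by Young's inequality and a case analysis. For sharpness they test on dilated Gaussians, after computing the short-time Fourier transform and the modulation norm of a generalized Gaussian on $\mathbb R^{2d}$.
- Guo, Chen, Fan and Zhao [7] use Gabor expansions to reduce the problem, also with weights and quasi-Banach exponents, to discrete convolution inequalities.

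### What is new

The contribution is the proof, which is simpler in both directions.

1. **Necessity takes one test family and none of the auxiliary results above.** For a Gaussian rank-one operator, every norm involved splits exactly into a time factor and a frequency factor. Completing one square gives the ratio (8), an explicit function on the unit square. Its four sides and two of its corners give the six conditions.
2. **Sufficiency takes one pointwise inequality.** After a single change of exponents, (P) says that four numbers are the weights of a convex combination, and the arithmetic–geometric mean inequality applies. No duality of modulation spaces, interpolation, Gabor frames or separate endpoint arguments are needed. The operator is constructed on all of $M^{p_1,q_1}$, even when $\mathcal S$ is not dense.

Several ingredients are known. The identity between the Gabor matrix of an operator and the short-time Fourier transform of its symbol comes from [5, 6]. Mixed norms along the diagonals of a matrix are used by Toft [10]. The proof of the lemma in Section 3 adapts the classical three-factor Hölder proof of Young's inequality. The Gaussian tests of [2] are the closest precedent for Section 4.

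Apart from basic Fourier analysis and integration theory, we quote only the two textbook facts stated next.

## 2. The symbol norm is a kernel norm

**Inversion formula** [4, Section 11.2]. Let $h\in\mathcal S(\mathbb R^n)$ with $\|h\|_2=1$. Then $V_h$ maps $\mathcal S(\mathbb R^n)$ continuously into $\mathcal S(\mathbb R^{2n})$, and it maps $\mathcal S'$ into the continuous functions of polynomial growth. Moreover,
$$V_h^*V_hf=f\quad(f\in\mathcal S'),\qquad\text{where}\quad\langle V_h^*F,g\rangle=\int F(z)\langle\pi_zh,g\rangle\,dz\quad(g\in\mathcal S).\tag{1}$$
The integral defines a tempered distribution $V_h^*F$ whenever $F$ has polynomial growth or a finite mixed norm.

**Young's inequality for mixed norms** [1]. If all exponents lie in $[1,\infty]$ and $1+1/r_j=1/p_j+1/s_j$ for every $j$, then $\|F*G\|_{\mathbf r}\le\|F\|_{\mathbf p}\|G\|_{\mathbf s}$.

For any window $g$, the definition of $V_h^*$ gives $|V_gV_h^*F|\le|F|*|V_gh|$. Since $V_gh$ is a Schwartz function, it follows that
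$$\|V_gV_h^*F\|_{\mathbf r}\le C\|F\|_{\mathbf p}\qquad\text{if }p_j\le r_j\text{ for all }j,\tag{2}$$
for any fixed order of the variables. Thus $V_h^*:L^{p,q}\to M^{p,q}$ is bounded. Taking $F=V_hf$ in (2) gives the usual facts that the spaces $M$ and $\widetilde M$ do not depend on the window and increase with their exponents, with continuous inclusions.

We may therefore choose
$$\varphi(x)=2^{d/4}e^{-\pi|x|^2},\qquad\Phi=R(\varphi,\varphi),\qquad V=V_\varphi .$$
Write the Gabor matrix of $T_\sigma$ as
$$K_\sigma(x,t,\xi,\nu)=\langle T_\sigma\pi_{x-t,\,\xi-\nu}\varphi,\ \pi_{x,\xi}\varphi\rangle .$$
Since $\widehat{\pi_{x,\xi}\varphi}(\eta)=e^{-2\pi ix\cdot(\eta-\xi)}\hat\varphi(\eta-\xi)$, substitution gives
$$R(\pi_{x,\xi+\nu}\varphi,\ \pi_{x-t,\xi}\varphi)(y,\eta)=e^{2\pi it\cdot\xi}\,e^{2\pi i(\nu\cdot y-t\cdot\eta)}\,\Phi(y-x,\eta-\xi).$$
Pairing with $\sigma$ yields $|K_\sigma(x,t,\xi+\nu,\nu)|=|\widetilde V_\Phi\sigma(x,t,\xi,\nu)|$. The norm in $\xi$ is taken before the norm in $\nu$, so the shift has no effect:
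$$\|\sigma\|_{\widetilde M^{p_3,p_4,q_3,q_4}}=\|K_\sigma\|_{p_3,p_4,q_3,q_4}.\tag{3}$$

## 3. Sufficiency

Assume (P) and (Q). We may suppose that the first inequality in each is an equality. Indeed, put $s=1/p_1'+1/p_2$ and $m=\min\{s,1/p_4\}$, and replace $(1/p_3,1/p_4)$ by $(s-m,m)$. Condition (P) persists. Neither reciprocal increases, so the old symbol space embeds continuously in the new one. Do the same for (Q).

**Lemma.** *Suppose (P) holds with equality in its first inequality. Then, for measurable $k,f\ge0$,*
$$\Big\|\int k(x,t)f(x-t)\,dt\Big\|_{L^{p_2}(dx)}\le\|k\|_{p_3,p_4}\|f\|_{p_1}.$$

*Proof.* By homogeneity and the converse of Hölder's inequality, it suffices to show that $\iint k(x,t)f(x-t)g(x)\,dx\,dt\le1$ when $g\ge0$ and $\|k\|_{p_3,p_4}=\|f\|_{p_1}=\|g\|_{p_2'}=1$.

We use the convention $0^0=1$. A nonnegative function in the unit ball of $L^p$ is almost everywhere at most $F^{1/p}$ for some $F\ge0$ with $\int F\le1$: take its $p$-th power, or $F=0$ if $p=\infty$. Apply this to $f$, to $g$, to $n(t)=\|k(\cdot,t)\|_{p_3}$, and to $k(\cdot,t)/n(t)$, read as $0$ if $n(t)\in\{0,\infty\}$. Almost everywhere,
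$$f\le F^{1/p_1},\qquad g\le G^{1/p_2'},\qquad k(x,t)\le L(x,t)^{1/p_3}N(t)^{1/p_4},$$
where $F$, $G$, $N$ and each $L(\cdot,t)$ have integral at most $1$.

Put $a=1/p_4-1/p_1'$ and $b=1/p_4-1/p_2$. The hypothesis says that $a,b\ge0$ and $1/p_3+a+b=1/p_4$. Hence $1/p_3,\ a,\ b,\ 1/p_4'$ are nonnegative and sum to $1$. Also $a+1/p_4'=1/p_1$ and $b+1/p_4'=1/p_2'$.

Write $F=F(x-t)$, $G=G(x)$, $N=N(t)$ and $L=L(x,t)$. The arithmetic–geometric mean inequality gives
$$k(x,t)f(x-t)g(x)\le(NL)^{1/p_3}(NF)^a(NG)^b(FG)^{1/p_4'}\le\frac{NL}{p_3}+a\,NF+b\,NG+\frac{FG}{p_4'}.$$
Each of $NL$, $NF$, $NG$ and $FG$ has integral at most $1$ over $(x,t)$. Integrating proves the lemma. $\square$

Now define
$$\mathcal KF(x,\xi)=\iint K_\sigma(x,t,\xi,\nu)\,F(x-t,\xi-\nu)\,dt\,d\nu .$$
Minkowski's inequality and the lemma in the variables $(x,t)$ give
$$\|\mathcal KF(\cdot,\xi)\|_{p_2}\le\int\|K_\sigma(\cdot,\cdot,\xi,\nu)\|_{p_3,p_4}\,\|F(\cdot,\xi-\nu)\|_{p_1}\,d\nu .$$
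The lemma in the variables $(\xi,\nu)$, with the exponents $q_j$, then gives
$$\|\mathcal KF\|_{p_2,q_2}\le\|K_\sigma\|_{p_3,p_4,q_3,q_4}\|F\|_{p_1,q_1}.\tag{4}$$
These estimates hold with $|K_\sigma|$ and $|F|$ in place of $K_\sigma$ and $F$. So the integral defining $\mathcal KF$ converges absolutely almost everywhere for every $F\in L^{p_1,q_1}$.

By (2), (3) and (4), the operator $V^*\mathcal KV$ maps $M^{p_1,q_1}$ to $M^{p_2,q_2}$ with the bound required in (i). It remains to check that it equals $T_\sigma$ on $\mathcal S$.

Taking complex conjugates in (1) shows that every continuous linear functional $\ell$ on $\mathcal S$ satisfies $\ell(f)=\int\ell(\pi_w\varphi)\,Vf(w)\,dw$. For $\ell(f)=\langle T_\sigma f,\pi_{x,\xi}\varphi\rangle$, this says that $VT_\sigma f=\mathcal KVf$. Applying $V^*$ gives $T_\sigma f=V^*\mathcal KVf$. Thus (ii) implies (i). $\blacksquare$

## 4. Necessity

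Let $\gamma_\alpha(x)=e^{-\pi\alpha|x|^2}$, so that $\|\gamma_\alpha\|_p=\alpha^{-d/(2p)}\|\gamma_1\|_p$ for $1\le p\le\infty$. Completing the square gives
$$\gamma_\alpha(x-t)\,\gamma_\beta(x)=\gamma_{\alpha+\beta}\Big(x-\frac{\alpha t}{\alpha+\beta}\Big)\,\gamma_{\alpha\beta/(\alpha+\beta)}(t).\tag{5}$$
Take $(\alpha,\beta)=(1,\lambda)$ in (5) and apply the Fourier transform in $x$. This shows that $|V\gamma_\lambda|$ is a positive multiple of $\gamma_{\lambda/(1+\lambda)}\otimes\gamma_{1/(1+\lambda)}$. Hence, for each $\alpha\in(0,1)$, a suitable multiple $u_\alpha$ of $\gamma_{\alpha/(1-\alpha)}$ satisfies
$$|Vu_\alpha(x,\xi)|=\gamma_\alpha(x)\gamma_{1-\alpha}(\xi),\qquad\|u_\alpha\|_{M^{p,q}}^{-2/d}=c\,\alpha^{1/p}(1-\alpha)^{1/q}.\tag{6}$$
Here and below, $c$ denotes positive constants that depend only on $d$ and the exponents.

For $\alpha,\beta\in(0,1)$, take the Schwartz symbol $\sigma=R(u_\beta,u_\alpha)$. By Plancherel's theorem,
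$$T_\sigma f=\langle f,u_\alpha\rangle\,u_\beta .$$
Its Gabor matrix is therefore a product:
$$|K_\sigma(x,t,\xi,\nu)|=|Vu_\alpha(x-t,\xi-\nu)|\,|Vu_\beta(x,\xi)|=\gamma_\alpha(x-t)\gamma_\beta(x)\cdot\gamma_{1-\alpha}(\xi-\nu)\gamma_{1-\beta}(\xi).$$
By (3) and (5),
$$\|\sigma\|_{\widetilde M^{p_3,p_4,q_3,q_4}}^{-2/d}=c\,(\alpha\beta)^{\frac1{p_4}}(\alpha+\beta)^{\frac1{p_3}-\frac1{p_4}}\cdot\big((1-\alpha)(1-\beta)\big)^{\frac1{q_4}}(2-\alpha-\beta)^{\frac1{q_3}-\frac1{q_4}}.\tag{7}$$
We have $T_\sigma u_\alpha=\|u_\alpha\|_2^2\,u_\beta$, and $\|u_\alpha\|_2=\|u_\alpha\|_{M^{2,2}}$ by (1). So (6) and (7) give the exact formula
$$\left(\frac{\|T_\sigma u_\alpha\|_{M^{p_2,q_2}}}{\|\sigma\|_{\widetilde M^{p_3,p_4,q_3,q_4}}\,\|u_\alpha\|_{M^{p_1,q_1}}}\right)^{2/d}=c\,E_p(\alpha,\beta)\,E_q(1-\alpha,1-\beta),\tag{8}$$
where
$$E_p(\alpha,\beta)=\alpha^{\frac1{p_4}-\frac1{p_1'}}\ \beta^{\frac1{p_4}-\frac1{p_2}}\ (\alpha+\beta)^{\frac1{p_3}-\frac1{p_4}}$$
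and $E_q$ is the same expression with the exponents $q_j$.

If (i) holds, then (8) is bounded on $(0,1)^2$. In each of the following limits, $E_q(1-\alpha,1-\beta)$ tends to a positive number, so $E_p(\alpha,\beta)$ must stay bounded.

- Letting $\alpha\to0$ with $\beta=\frac12$ gives $p_4\le p_1'$.
- Letting $\beta\to0$ with $\alpha=\frac12$ gives $p_4\le p_2$.
- Letting $\alpha=\beta\to0$ gives $\frac1{p_1'}+\frac1{p_2}\le\frac1{p_3}+\frac1{p_4}$.

This is (P). Replacing $(\alpha,\beta)$ by $(1-\alpha,1-\beta)$ exchanges the roles of $E_p$ and $E_q$ and gives (Q). Thus (i) implies (ii), and the theorem is proved. $\blacksquare$

## 5. A remark on weights

The sufficiency proof also handles weights. Let $w_1,w_2,w$ be positive measurable weights, each satisfying $\omega(z+z')\le C\omega(z)(1+|z'|)^N$ for some $C$ and $N$. Define the weighted spaces by multiplying $Vf$ or $\widetilde V_\Phi\sigma$ by the weight, and assume that
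$$w_2(x,\xi+\nu)\le w(x,t,\xi,\nu)\,w_1(x-t,\xi).\tag{9}$$
Estimate (2) holds with such a weight on both sides, because $V_gh$ decays rapidly. By (9),
$$|w_2\mathcal KF|(x,\xi)\le\iint|w\widetilde V_\Phi\sigma|(x,t,\xi-\nu,\nu)\;|w_1F|(x-t,\xi-\nu)\,dt\,d\nu .$$
Under (P) and (Q), the argument of Section 3 therefore gives
$$\|T_\sigma\|_{M_{w_1}^{p_1,q_1}\to M_{w_2}^{p_2,q_2}}\le C\|\sigma\|_{\widetilde M_w^{p_3,p_4,q_3,q_4}}.$$

The weighted variant in the arXiv version of [9] is printed with an upper bound on $w$ in place of (9), and that condition is not sufficient. With $w_1=w_2=1$, it allows $w=(1+|\xi|)^{-1}$ and the symbol $\sigma(x,\xi)=\xi_1\in\widetilde M_w^{\infty,1,\infty,1}$, whose operator is unbounded on $L^2$.
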